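\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\A{\mathcal A}
\newcommand\D{\mathcal D}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm i}
\newcommand\ttt{\mathsf t}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Airy line ensembles in the diffusion processes on Thoma simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Borodin--Olshanski diffusions on the Thoma simplex with an arbitrary Jack parameter $\theta>0$. Korotkikh proved for $\theta=1$ that the mass $\gamma=1-\sum\alpha_i-\sum\beta_j$ disappears immediately after the initial moment. We find what this mass turns into.

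At a small time $t$ it has condensed into about $t^{-1/2}$ coordinates of size about $t^{1/2}$, which follow an explicit limit shape. When the starting point has finitely many nonzero coordinates, and for a wider class of points, the largest new $\alpha$-coordinates and the largest new $\beta$-coordinates fluctuate on the scale $t^{5/6}$. They converge to two independent Airy line ensembles with dual Dyson indices $2\theta$ and $2/\theta$. The same pair of ensembles describes the equilibrium dynamics for large $z$. In particular, we obtain a Tracy--Widom law for the boundary $z$-measures with every Jack parameter.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

In \cite{BO07} Borodin and Olshanski constructed a family of diffusions on the \emph{Thoma simplex}
\[
\Omega=\Big\{(\alpha;\beta)\ \Big|\ \alpha_1\geq\alpha_2\geq\dots\geq0,\quad \beta_1\geq\beta_2\geq\dots\geq 0,\quad \gamma:=1-\sum_i\alpha_i-\sum_j\beta_j\geq0\Big\}.
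\]
Olshanski \cite{Olsh09} extended it to a family $X_{z,z';\theta}$ with a Jack parameter $\theta>0$. These processes are relatives of the population genetics models of Ethier--Kurtz \cite{EK81} and Petrov \cite{Pe07}. Their reversible measures are the \emph{boundary $z$-measures}, which for $\theta=1$ come from harmonic analysis on the infinite symmetric group \cite{KOV03}.

We call $\gamma$ the mass of the \emph{dust}. Ethier \cite{Eth14} proved that Petrov's diffusion has no dust at positive times, whatever the starting point. Korotkikh \cite{K24} proved the same for $X_{z,z';1}$, and for other $\theta$ conditionally on two conjectures about the $z$-measures. He also rewrote the generator formally in the coordinates $\alpha_i,\beta_j$. The result contains terms like $(\alpha_i-\alpha_j)^{-1}$, which suggest a log-gas repulsion that is absent from the genetic models.

This leaves two questions: how does the dust condense, and what does the repulsion do to the actual coordinates? For general $\theta$ the spectrum, the transition density and a dual process are known \cite{Olsh09}, \cite{K18}, \cite{ZZ26}. These descriptions use symmetric functions and give little access to individual coordinates. Correlation functions of the $z$-measures have been computed for special values of $\theta$, see \cite{BO98}, \cite{BO02}.

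\subsection{Main results}

We answer both questions for all $\theta>0$, without using the conjectures of \cite{K24}. Write $X_{z,z';\theta}(t)=(\alpha(t);\beta(t))$. For $0<\varphi<\pi/4$ set
\begin{equation}\label{shape}
x(\varphi)=\frac{\sin^24\varphi}{\sqrt{\sin\varphi\,\sin^33\varphi}},\qquad
n(\varphi)=\frac4\pi\sin^2\varphi\,\sin2\varphi\,\sqrt{\frac{\sin\varphi}{\sin3\varphi}}.
\end{equation}
The function $x(\varphi)$ decreases from $\frac{16}{3\sqrt3}$ to $0$.

\begin{theo*}[Theorem \ref{shape-theo}]
Start the process from any point with $\gamma>0$. Then, in probability as $t\to0$,
\[
\sqrt{\theta t/\gamma}\;\#\big\{i:\alpha_i(t)>x(\varphi)\sqrt{\theta\gamma t}\big\}\to n(\varphi).
\]
The same holds for the $\beta$-coordinates with $\theta$ replaced by $1/\theta$.
\end{theo*}

For comparison, the typical blocks of Kingman's coalescent, which underlies the Ethier--Kurtz model, have size of order $t$ \cite{BB09}. The repulsion thus changes the scale of condensation from $t$ to $\sqrt t$.

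Our main result describes the edges of this picture. Let $\A^{2\theta}=(\A^{2\theta}_i(T))_{i\geq1,\,T\in\R}$ be the Airy line ensemble with Dyson index $2\theta$.

\begin{theo*}[Theorem \ref{dust-theo}]
Start the process from a point with $\gamma>0$ which has finitely many nonzero coordinates, $k$ of them among the $\alpha_i$. Put $\eps=\big(\frac{256\,\theta t}{3\gamma}\big)^{1/6}$ and $t_T=t(1+\eps T/2)$. Then, as $t\to0$,
\[
\frac{\alpha_{k+i}(t_T)-\frac{16}{3\sqrt3}\sqrt{\theta\gamma t_T}}{\eps^2\sqrt{\theta\gamma t/3}}\ \Longrightarrow\ \A^{2\theta}_i(T).
\]
The $\beta$-coordinates converge in the same way to $\A^{2/\theta}$, and the two limits are independent.
\end{theo*}

In particular, the largest coordinate born from the dust is approximately
\[
\frac{16}{3\sqrt3}\sqrt{\theta\gamma t}\;+\;2^{8/3}\,3^{-5/6}\,\theta^{5/6}\gamma^{1/6}\,t^{5/6}\cdot\mathrm{TW}_{2\theta},
\]
where $\mathrm{TW}_{2\theta}$ has the Tracy--Widom law of index $2\theta$. The limits do not depend on $z,z'$. The two theorems play the same role for the entrance into the face $\gamma=0$ as the theorems of Vershik--Kerov, Logan--Shepp and Baik--Deift--Johansson \cite{VK77}, \cite{LS77}, \cite{BDJ99} play for the Plancherel measure.

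The same method applies in equilibrium.

\begin{theo*}[Theorem \ref{large-theo}]
Let $z'=\bar z$ and $|z|\to\infty$ with $\kappa=\cos\arg z\in(-1,1)$ fixed. Then the largest $\alpha$- and $\beta$-coordinates of the stationary process, suitably rescaled, converge to independent ensembles $\A^{2\theta}$ and $\A^{2/\theta}$. In particular, under the boundary $z$-measure,
\[
\frac{\theta^{-1}|z|\,\alpha_1-2(1+\kappa)}{\big(2\theta(1+\kappa)/|z|\big)^{2/3}}\ \Longrightarrow\ \mathrm{TW}_{2\theta}.
\]
\end{theo*}

For $\theta=1$ the last display can also be approached through the determinantal structure of the $z$-measures; see \cite{BO99} for related degenerations to the Airy ensemble. We do not claim that special case as new.

Both edge results follow from Theorem \ref{edge-theo}, which treats any regular edge, with varying starting points and parameters. To identify the limit we use the characterization of Airy line ensembles by Huang and Zhang \cite{HZ24}. They applied it to stationary Dyson, Laguerre and Jacobi processes, and the approach is developed further in \cite{HXX26}. Its input is an edge rigidity estimate with tight constants, so no logarithmic loss is allowed. We prove such an estimate by the method of characteristics, which was used for Dyson Brownian motion in \cite{HL19}, \cite{AH20}.

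Our process has infinitely many particles of two kinds, they accumulate at $0$, and we have no equations for single particles. We therefore work only with the Thoma measure. Its positivity lets us confine the analysis to a thin strip around one real characteristic, so no information about the bulk or about the accumulation point is needed.

\subsection{Notation and layout of the paper}

The upper half-plane is denoted by $\HH$. Convergence of line ensembles means convergence in law, uniformly on compact time intervals and jointly for finitely many lines. We write $f\lesssim g$ if $|f|\leq Cg$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$ with $f,g>0$.

Section \ref{airy-sect} recalls the characterization of Airy line ensembles and deduces a criterion for independence. In Section \ref{process-sect} we derive an equation for the Stieltjes transform of the Thoma measure, and in Section \ref{shape-sect} we find the limit shape. Section \ref{rigid-sect} states the general edge theorem and proves the rigidity estimate. The proof of that theorem is completed in Section \ref{conv-sect}. Section \ref{appl-sect} applies it to small times and to large $z$.

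\section{Background on Airy line ensembles}\label{airy-sect}

The ensemble $\A^{2\theta}$ is the edge limit of the stationary Dyson Brownian motion of index $2\theta$, see \cite{GXZ24}, \cite{HZ24}. We use the normalization of \cite{HZ24}. In it $\A_1^{2\theta}(T)$ has the law $\mathrm{TW}_{2\theta}$ of \cite{RRV11}.

A \emph{Nevanlinna function} is a holomorphic map $Y:\HH\to\HH\cup\R$. We extend it by $Y(\bar w)=\overline{Y(w)}$. It has a representation
\[
Y(w)=c_0+c_1w+\int\Big(\frac1{\lambda-w}-\frac{\lambda}{1+\lambda^2}\Big)m(d\lambda),\qquad c_0\in\R,\quad c_1\geq0,\quad m\geq 0.
\]
On compact subsets of $\HH$, $Y$ and each of its derivatives are bounded by a constant times $|Y(\ii)|$. Locally uniform convergence of Nevanlinna functions implies vague convergence of their measures.

The function $Y$ is \emph{particle-generated} if $m$ is a locally finite sum of unit point masses. Their positions are the \emph{poles} of $Y$. It is \emph{$(\mathfrak d,C_*)$-Airy-like} if, in addition, all poles are at most $C_*$ and
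\begin{equation}\label{airylike}
|Y(w)-\sqrt w|\leq \frac{C_*(\Im\sqrt w)^{1-\mathfrak d}}{\Im w}\qquad\text{whenever}\quad \Im w\geq C_*\sqrt{\max(\Re w,0)+1}.
\end{equation}

\begin{theo}[{\cite[Section 1.3]{HZ24}}]\label{HZ}
Let $(Y_T)_{T\in\R}$ be a process of particle-generated Nevanlinna functions, continuous in the locally uniform topology. Assume the following.
\begin{itemize}
\item[(A)] There are $\mathfrak d>0$, times $T_j\to-\infty$ and a tight family of random variables $C_j$ such that $Y_{T_j}$ is $(\mathfrak d,C_j)$-Airy-like.
\item[(B)] For $w,w'\in\C\setminus\R$,
\[
dY_T(w)=\Big(\frac{1-\theta}{2\theta}Y_T''(w)+Y_T(w)Y_T'(w)-\frac12\Big)dT+dM_T(w),
\]
where $M(w)$ are continuous martingales with
\[
d\langle M(w),M(w')\rangle_T=\frac1\theta\,\partial_w\partial_{w'}\frac{Y_T(w)-Y_T(w')}{w-w'}\,dT .
\]
For $w=w'$ the right-hand side is understood by continuity.
\end{itemize}
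Then the poles of $Y_T$ form a line ensemble with the law of $\A^{2\theta}$.
\end{theo}

The processes we construct will also have the following property.
\begin{itemize}
\item[(C)] For each $T$ the function $Y_T$ is almost surely Airy-like, and for each $T_1$ the variable $\sup_{|T|\leq T_1}|Y_T(\ii)|$ has finite moments of all orders.
\end{itemize}
Under (C) it is enough to check in (B) that the $M(w)$ are local martingales.

\begin{lem}\label{indep-lem}
Let $Y$ and $\tilde Y$ satisfy {\rm(A)}, {\rm(B)}, {\rm(C)}, possibly with different values of $\theta$. Suppose that, after a linear change of time in $\tilde Y$, both are adapted to one filtration $\mathcal G$, their martingale parts are $\mathcal G$-martingales, and $\langle M(w),\tilde M(w')\rangle=0$ for all $w,w'$. Then $Y$ and $\tilde Y$ are independent.
\end{lem}

\begin{proof}
Two Airy-like functions with the same poles differ by an affine function. By \eqref{airylike} this function tends to $0$ along $\ii\R_{>0}$, so it vanishes. Hence Theorem \ref{HZ} determines the law of $Y$ itself. Properties (A), (C) and the formula for the brackets survive a change of measure with bounded density. We obtain the following statement, and its analogue for $\tilde Y$.
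\begin{itemize}
\item[$(*)$] If $\mathbb Q$ has a bounded density with respect to $\P$ and all $M(w)$ are $\mathbb Q$-local martingales, then $Y$ has the same law under $\mathbb Q$ and $\P$.
\end{itemize}

Consider the real and imaginary parts of the processes $\tilde M_T(w)-\tilde M_{\min(T,T_0)}(w)$, for all $w$ and $T_0$. They are functionals of the path $\tilde Y$. By $(*)$, the law of $\tilde Y$ is an extreme point of the set of laws under which they are all local martingales.

We now use the Jacod--Yor theorem (\cite{JY77}, \cite[Th\'eor\`eme 11.2]{Jac79}), with time parametrized by $e^T$. It says that under an extreme law every bounded martingale is a limit in $H^1$ of constants plus finite sums of stochastic integrals against the given family.

Let $F$ be a functional of $\tilde Y$, bounded above and away from zero, with $\E F=1$. Let $F_T$ be its martingale in the filtration of $\tilde Y$. The approximating integrals are continuous $\mathcal G$-martingales orthogonal to every $M(w)$, so the same is true of $F_T$. By Girsanov's theorem the $M(w)$ remain local martingales under $F\cdot\P$. Now $(*)$ gives $\E[F\,g(Y)]=\E\, g(Y)$ for all bounded measurable $g$.
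\end{proof}

\section{Processes on the Thoma simplex}\label{process-sect}

\subsection{The generator}

We equip $\Omega$ with the topology of coordinatewise convergence. The \emph{Thoma measure} of a point and its moments are
\[
\nu_{\alpha;\beta}=\sum_i\alpha_i\delta_{\alpha_i}+\sum_j\beta_j\delta_{-\theta\beta_j}+\gamma\delta_0,\qquad q_k=\int x^k\,\nu_{\alpha;\beta}(dx).
\]
The $q_k$ are continuous on $\Omega$, and $q_0=1$.

We assume that $(z,z')$ is admissible: either $z'=\bar z\notin\R$, or $\theta$ is rational and $z,z'$ lie in the same component of $\R\setminus(\mathbb Z+\theta\mathbb Z)$. Put $\vartheta=zz'/\theta>0$. By \cite[Theorems 9.6, 9.7, 9.10]{Olsh09}, the operator
\begin{multline}\label{gen}
A_{z,z';\theta}=\sum_{k,l\geq1}(k+1)(l+1)(q_{k+l}-q_kq_l)\frac{\partial^2}{\partial q_k\partial q_l}\\
+\sum_{k\geq1}(k+1)\Big(((1-\theta)k+z+z')q_{k-1}-(k+\vartheta)q_k+\theta\sum_{l+m=k-2}q_lq_m\Big)\frac{\partial}{\partial q_k}
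\end{multline}
on $\R[q_1,q_2,\dots]$ generates a Feller process $X=X_{z,z';\theta}$ with continuous paths. Its reversible measure is the boundary $z$-measure. We will only use the continuity of paths, the Markov property and the martingale problem for \eqref{gen}.

The substitution $q_k\mapsto(-\theta)^{-k}q_k$ in \eqref{gen} shows that $(\beta(t);\alpha(t))$ is the process with parameters $(-z/\theta,-z'/\theta;1/\theta)$. We call it the \emph{dual process}.

\subsection{The Stieltjes transform}

Let $N$ be a large parameter tending to infinity along a sequence. The starting point, the pair $(z,z')$ and a number $r_0>0$ may depend on $N$, while $\theta$ is fixed. Put $Z=z/N$ and $Z'=z'/N$. We always assume that
\begin{equation}\label{standing}
Z+Z'\ \text{ and }\ ZZ'\ \text{ converge},\qquad \liminf r_0/N>0 .
\end{equation}
Define a deterministic change of time and scale by
\[
r(s)=r_0+\vartheta s,\qquad \ttt(s)=\int_0^s\frac{ds'}{r(s')},\qquad x_i(s)=\frac{r(s)}{N}\,\alpha_i(\ttt(s)).
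\]
Let $\mu_s$ be the image of the measure $\theta r(s)N^{-2}\,\nu_{X(\ttt(s))}$ under $x\mapsto r(s)x/N$, and set
\[
H_s(u)=\int\frac{\mu_s(dx)}{u-x}.
\]
The measure $\mu_s$ is positive, and its restriction to $(0,\infty)$ is $\frac\theta N\sum_ix_i(s)\delta_{x_i(s)}$. For the dual process we use the same $r_0$, and $N/\theta$ in place of $N$. Then its measure is the reflection of $\mu_s$, and its transform is $-H_s(-u)$.

\begin{prop}\label{equation}
For $u\in\C\setminus\R$,
\begin{equation}\label{eqH}
dH_s(u)=\Big(-(2H_s+Z+Z')H_s'+\frac{(H_s+Z)(H_s+Z')}{u}+R_s(u)\Big)ds+dM_s(u),
\end{equation}
where
\[
R_s(u)=\frac{1-\theta}{N}\,uH_s''-\frac{u^2H_s''+2uH_s'}{r(s)}
\]
and $M(u)$ are continuous martingales with
\begin{equation}\label{bracket}
\frac{d}{ds}\langle M(u),M(u')\rangle_s=\frac{2\theta uu'}{N^2}\int\frac{\mu_s(dx)}{(u-x)^2(u'-x)^2}-\frac{2uu'}{r(s)}H_s'(u)H_s'(u').
\end{equation}
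\end{prop}

\begin{proof}
Let $Q_k(s)=r(s)^{k+1}q_k(X(\ttt(s)))$. The drift of $Q_0=r$ is $\vartheta$. By \eqref{gen}, for $k\geq1$ the drift of $Q_k$ is
\[
(k+1)\Big(((1-\theta)k+z+z')Q_{k-1}+\theta\sum_{l+m=k-2}Q_lQ_m-\frac{kQ_k}{r}\Big),
\]
and
\[
d\langle Q_k,Q_l\rangle=2(k+1)(l+1)(Q_{k+l}-Q_kQ_l/r)\,ds.
\]
For large $|u|$ put $h(u)=\theta\sum_{k\geq0}Q_ku^{-k-1}$, so that $H_s(u)=h(Nu)/N$. Summing the series, we find that the drift of $h$ is
\[
\frac{zz'}u-(z+z')\,u\Big(\frac hu\Big)'-u\Big(\frac{h^2}u\Big)'+(1-\theta)uh''-\frac{u^2h''+2uh'}{r}.
\]
After rescaling, this is \eqref{eqH}. Formula \eqref{bracket} follows from the identity $\sum_{k}(k+1)x^ku^{-k-1}=u/(u-x)^2$.

For fixed $N$ and bounded $s$, all terms are analytic in $u,u'\in\C\setminus\R$ and are locally bounded by deterministic constants. So the martingale identities extend from large $|u|,|u'|$ by analytic continuation.
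\end{proof}

\subsection{Characteristics}

For $v\neq0$ outside the support of $\mu_0$ put
\begin{equation}\label{char}
\begin{gathered}
K(v)=\frac{(H_0(v)+Z)(H_0(v)+Z')}{v},\qquad V_s(v)=H_0(v)+sK(v),\\
U_s(v)=v+s(2H_0(v)+Z+Z')+s^2K(v).
\end{gathered}
\end{equation}
These functions are real for real $v$. Since $(V_s+Z)(V_s+Z')=KU_s$, they satisfy
\begin{equation}\label{ode}
\partial_sU=2V+Z+Z',\qquad \partial_sV=(V+Z)(V+Z')/U.
\end{equation}

Set $\Delta_s=H_s(U_s(v))-V_s(v)$, so that $\Delta_0=0$. As long as $U_s(v)\notin\R$, we may apply \eqref{eqH} along this deterministic smooth curve, because the coefficients and their $u$-derivatives are locally bounded. This gives
\begin{equation}\label{eqDelta}
d\Delta_s=\Big(-2\Delta_sH_s'(U_s)+\frac{\Delta_s(\partial_sU_s+\Delta_s)}{U_s}+R_s(U_s)\Big)ds+dM_s(U_s).
\end{equation}

\section{The limit shape}\label{shape-sect}

\begin{prop}\label{lln}
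Suppose that the total mass $\theta r(1)/N^2$ of $\mu_1$ is bounded and that $\mu_0$ converges vaguely. Define $U_1,V_1$ by \eqref{char} from the limiting data. Then $\mu_1$ converges vaguely, in probability, to the measure whose transform $H$ satisfies $H(U_1(v))=V_1(v)$ for all $v$ with large $\Im v$.
\end{prop}

\begin{proof}
If $\Im v$ is large, then $\Im U_s(v)\geq1$ for all $s\in[0,1]$ and all $N$. Along such a curve $H_s,H_s',H_s''$ are bounded. So \eqref{eqDelta} is a linear equation for $\Delta$ with a bounded coefficient, a forcing term $O(N^{-1})$, and a martingale whose bracket is $O(N^{-2})$. Gronwall's inequality gives $\E|\Delta_1|^2=O(N^{-2})$.

The functions $H_1$ form a normal family, and the points $U_1(v)$ fill an open set. Hence the limit of $H_1$ exists and is the one described.
\end{proof}

\begin{theo}\label{shape-theo}
Fix $z,z',\theta$ and a starting point with $\gamma>0$. For $\varphi\in(0,\pi/4)$, in probability as $t\to0$,
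\[
\sqrt{\frac{\theta t}{\gamma}}\;\#\Big\{i:\alpha_i(t)>x(\varphi)\sqrt{\theta\gamma t}\Big\}\to n(\varphi),\qquad
\sqrt{\frac{t}{\theta\gamma}}\;\#\Big\{j:\beta_j(t)>x(\varphi)\sqrt{\frac{\gamma t}\theta}\Big\}\to n(\varphi).
\]
If $x(\varphi)$ is replaced by a number greater than or equal to $\frac{16}{3\sqrt3}$, both limits are $0$.
\end{theo}

\begin{proof}
By duality it suffices to treat the $\alpha$-coordinates. Choose
\begin{equation}\label{dustchoice}
r_0=\frac{\vartheta}{e^{\vartheta t}-1},\qquad N=\sqrt{\theta\gamma r_0}.
\end{equation}
Then $\ttt(1)=t$, and for bounded $s$
\begin{equation}\label{dustscale}
\ttt(s)=st(1+O(t)),\qquad N/r(s)=\sqrt{\theta\gamma t}\,(1+O(t)).
\end{equation}
The measure $\mu_0$ is $\gamma^{-1}\nu_{X(0)}$, dilated by a factor that tends to infinity. So it converges vaguely to $\delta_0$. Also $Z,Z'\to0$. The limiting characteristics are therefore
\begin{equation}\label{dustchar}
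U_s(v)=v(1+sv^{-2})^2,\qquad V_s(v)=v^{-1}+sv^{-3}.
\end{equation}
Let $\mu$ be the limit of $\mu_1$ given by Proposition \ref{lln}.

Consider the arc $v=(\sin3\varphi/\sin\varphi)^{1/2}e^{2\ii\varphi}$, $0\leq\varphi\leq\pi/4$, which joins $\sqrt3$ to $\ii$. On it
\[
1+v^{-2}=e^{-\ii\varphi}\,\frac{\sin4\varphi}{\sin3\varphi},\qquad\text{so}\qquad U_1(v)=x(\varphi).
\]
Let $G$ be the unbounded part of $\HH$ cut off by this arc and its mirror image in the imaginary axis. The critical points of $U_1$ are $\pm\sqrt3$ and $\pm\ii$. Hence $U_1$ maps $\partial G$ monotonically onto $\R$. Since $U_1(v)\sim v$ at infinity, it maps $G$ conformally onto $\HH$.

Thus the transform of $\mu$ is $V_1\circ U_1^{-1}$ on all of $\HH$. It is continuous up to the boundary. So $\mu$ is supported on $[-\frac{16}{3\sqrt3},\frac{16}{3\sqrt3}]$ and has density $-\frac1\pi\Im V_1$ at the point $U_1(v)$, $v\in\partial G$. Since $(V_1/U_1)\,dU_1=d(v^{-3}-v^{-1})$, we get
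\[
\int_{x(\varphi)}^\infty\frac{\mu(dy)}y=\frac1\pi\Im(v^{-3}-v^{-1})=\frac1\pi\sqrt{\frac{\sin\varphi}{\sin3\varphi}}\,\big(\sin2\varphi-2\sin\varphi\cos3\varphi\big)=n(\varphi).
\]

Finally, $\frac\theta N\#\{i:x_i(1)>x\}=\int_{(x,\infty)}y^{-1}\mu_1(dy)$ for $x>0$. This converges to the same integral for $\mu$, because the masses are bounded, $\mu$ has no atoms, and $y^{-1}$ vanishes at infinity.
\end{proof}

\begin{rem}
The function $B=1+v^{-2}$ satisfies $B=1+U_1^{-2}B^4$ and $U_1V_1=B^3$. By Lagrange inversion, the even moments of the symmetric measure $\mu$ are the Raney numbers $\frac3{4m+3}\binom{4m+3}{m}=1,3,15,91,\dots$
\end{rem}

\section{Rigidity at a regular edge}\label{rigid-sect}

\subsection{The general edge theorem}

\begin{defn}
Assume \eqref{standing}. We say that the data have a \emph{regular edge} if $r(1)/N\to\infty$ and there is $v_*>0$ with the following two properties.
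\begin{enumerate}
\item A fixed disc centered at $v_*$ is disjoint from the support of $\mu_0$ for all $N$, and $H_0$ converges uniformly on it.
\item The limits of the functions \eqref{char} satisfy
\[
U_s(v_*)>0\ \ (0\leq s\leq1),\qquad U_s'(v_*)>0\ \ (0\leq s<1),
\]
\[
U_1'(v_*)=0,\qquad U_1''(v_*)>0,\qquad V_1'(v_*)<0.
\]
\end{enumerate}
\end{defn}

For large $N$ and $\tau$ in a fixed complex neighborhood of $1$, the equation $U_\tau'(v)=0$ then has a unique solution $v(\tau)$ near $v_*$. It is analytic in $\tau$, and $v'(\tau)=-2V_\tau'/U_\tau''$ is positive for real $\tau$. Define
\begin{equation}\label{constants}
E(s)=U_s(v(s)),\qquad c=\frac{2V_1'(v(1))^2}{U_1''(v(1))},\qquad \eps=\Big(\frac{\theta E(1)}{c^2N}\Big)^{1/3},\qquad k=\#\{i:x_i(0)>v_*\}.
\end{equation}
All of these may depend on $N$, and $c\asymp1$, $\eps\asymp N^{-1/3}$.

\begin{theo}\label{edge-theo}
If the data have a regular edge, then
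\[
\lambda_{i}(T):=\frac{x_{k+i}(1+\eps T/2)-E(1+\eps T/2)}{c\,\eps^2}\ \Longrightarrow\ \A_i^{2\theta}(T).
\]
If the dual process also has a regular edge, then the two ensembles converge jointly, and the limits $\A^{2\theta}$ and $\A^{2/\theta}$ are independent.
\end{theo}

\subsection{Outline of the argument}

We label a characteristic by the time $\tau$ at which it reaches the edge, and write
\[
U(s,\tau)=U_s(v(\tau)),\quad V(s,\tau)=V_s(v(\tau)),\quad J=\partial_\tau U,\quad \Delta(s,\tau)=H_s(U(s,\tau))-V(s,\tau).
\]
The function $J$ is a polynomial in $s$ that vanishes at $s=\tau$. So $J=(\tau-s)j(s,\tau)$ with $j$ analytic. By \eqref{ode}, $\partial_sJ=2\partial_\tau V$. Hence $j(s,s)=-2\partial_\tau V(s,s)$ and $j(1,1)=2c$.

By regularity we can fix $\delta\in(0,1/10)$ with the following properties for large $N$. For $0\leq s\leq1+\delta$ and $|\tau-1|\leq6\delta$, the point $v(\tau)$ lies in the disc from the definition, $\Re j\asymp1$, $\Re U\asymp1$, and $U,V,j$ and their first two derivatives are bounded.

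We will show that a moving interval to the right of the edge stays free of atoms, and that $\Delta$ is small in a thin strip above it. The two claims support each other. The gap keeps the characteristics away from the atoms, which controls the noise. A bound on $\Delta$ bounds $\Im H$, which keeps the atoms out of the gap.

Use the microscopic coordinate
\[
\zeta=a+\ii b=(\tau-s)/\eps .
\]
Fix $L,B\geq1$ and a terminal time $s_*\in[1-\delta,1+\delta]$. For $0\leq s\leq s_*$ define
\[
\tau^-(s)=s_*+\eps L-\delta(s_*-s),\qquad \tau^+(s)=s_*+\delta+\delta(s_*-s),
\]
and let $I_s$ be the open interval with endpoints $U(s,\tau^\pm(s))$. Define
\[
\D=\Big\{(s,\tau):\ 0\leq s\leq s_*,\quad a>0,\quad 0<b\leq B,\quad ab\geq(1+a)^{2/5},\quad \tau^-(s)-\eps b\leq\Re\tau\leq\tau^+(s)\Big\}.
\]
This set is compact. It is invariant under going back in time: if $(s,\tau)\in\D$ and $0\leq\eps p\leq s$, then $(s-\eps p,\tau)\in\D$, and $\zeta$ is replaced by $\zeta+p$. On $\D$ we have
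\begin{equation}\label{Dfacts}
a+b\geq L+(1-\delta)\frac{s_*-s}{\eps},\qquad |\zeta|\geq \frac L2,\qquad ab\geq1,\qquad \frac ab\leq|\zeta|^{8/5}.
\end{equation}

\begin{prop}[rigidity]\label{rigidity}
There are constants $C,L_0$ such that the following holds for all $L\geq L_0$, $B\geq1$, $|s_*-1|\leq\delta$ and $N\geq N_0(L,B)$. With probability at least $1-C\exp(-L^{1/10}/C)$,
\[
\mu_s(\overline{I_s})=0\quad\text{for }0\leq s\leq s_*,\qquad\qquad |\Delta(s,\tau)|\leq\frac{\eps}{a\,|\zeta|^{1/10}}\quad\text{on }\D .
\]
\end{prop}

In the rest of this section, implied constants do not depend on $N,L,B,s_*$, and we take $N\geq N_0(L,B)$.

\subsection{Geometry of the characteristics}

\begin{lem}\label{geometry}
On $\D$ we have $|J|\asymp\eps|\zeta|$, $|\Im V|\lesssim\eps b$ and $\Im U\asymp\eps^2ab$. Moreover, if $(s,\tau)\in\D$ and $s'=s-\eps p\in[0,s]$, then
\begin{equation}\label{distance}
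\operatorname{dist}\big(U(s',\tau),\ \R\setminus I_{s'}\big)\gtrsim\eps^2(a+p)(b+p).
\end{equation}
\end{lem}

\begin{proof}
The first two bounds are immediate. For the third, write
\[
\Im U=\int_0^{\eps b}\Re J(s,\Re\tau+\ii y)\,dy .
\]
Since $j$ is real on the real axis, the integrand is $\eps a\Re j+O(\eps^2B^2)$. The error is negligible because $a\geq1/B$.

If $p\leq C_1b$, where $C_1$ is a constant, then \eqref{distance} follows from $\Im U(s',\tau)\asymp\eps^2(a+p)b$.

Now let $p>C_1b$ with $C_1\geq2/\delta$. Then $\Re\tau$ lies between $\tau^-(s')$ and $\tau^+(s')$, at distance at least $\eps\delta p/2$ from both. On this real interval $J(s',\tau')\asymp\tau'-s'>0$. Hence $U(s',\Re\tau)$ lies in $I_{s'}$, at distance $\gtrsim\eps^2p(a+p)$ from its endpoints. Also $\Re U(s',\tau)-U(s',\Re\tau)=O(\eps^2b^2)$. For large enough $C_1$ this error is absorbed, and \eqref{distance} follows.
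\end{proof}

\subsection{Proof of Proposition \ref{rigidity}}

Let $\sigma$ be the first time $s\leq s_*$ at which one of the following happens:
\begin{itemize}
\item[(i)] $\mu_s$ has an atom at an endpoint of $I_s$;
\item[(ii)] $|\Delta(s,\tau)|\geq\eps a^{-1}|\zeta|^{-1/10}$ for some $\tau$ with $(s,\tau)\in\D$.
\end{itemize}
If there is no such time, put $\sigma=s_*$. Initially $\mu_0(\overline{I_0})=0$ and $\Delta=0$. The $x_i(s)$ and $\Delta$ are continuous, and $\D$ is invariant backwards in time. Therefore, for all $s\leq\sigma$,
\begin{equation}\label{boot}
\mu_s(I_s)=0,\qquad |\Delta(s,\tau)|\leq\eps a^{-1}|\zeta|^{-1/10}\quad\text{if }(s,\tau)\in\D.
\end{equation}
We must show that, with the stated probability, neither (i) nor (ii) holds at time $\sigma$. Below, all points of $\D$ are assumed to have $s\leq\sigma$, unless stated otherwise.

Since $a^{-1}\leq b$, \eqref{boot} and Lemma \ref{geometry} give $|\Im H_s(U)|\lesssim\eps b$. Hence
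\begin{equation}\label{Pi}
\Pi(s,\tau):=\int\frac{\mu_s(dx)}{|U-x|^2}=\frac{|\Im H_s(U)|}{\Im U}\lesssim\frac1{\eps a}.
\end{equation}

\medskip\noindent\textbf{Step 1: (i) does not occur.}
Suppose that there is an atom at $x=U(s,\tau^\pm(s))$. Put
\[
a=(\tau^\pm(s)-s)/\eps\geq L,\qquad b=a^{-11/20},\qquad \tau=\tau^\pm(s)+\ii\eps b .
\]
For large $L_0$ the point $(s,\tau)$ lies in $\D$, and $|U(s,\tau)-x|\lesssim\eps^2ab=\eps^2a^{9/20}$. The atom has mass at least $\theta x/N\asymp\eps^3$. So $\Pi\gtrsim\eps^{-1}a^{-9/10}$. This contradicts \eqref{Pi} if $L_0$ is large.

\medskip\noindent\textbf{Step 2: the derivative of $\Delta$.}
Let $d=\min(a,b)\asymp ab/|\zeta|$. For a small constant $c_0$, the map $U(s,\cdot)$ sends the disc $|\tau'-\tau|\leq c_0\eps d$ into the disc of radius $\frac12\Im U$ around $U$. There $|H_s'|\leq4\Pi$. So \eqref{Pi} gives
\begin{equation}\label{crude}
|\partial_\tau\Delta(s,\tau')|\lesssim|\zeta|/a\qquad\text{for }|\tau'-\tau|\leq c_0\eps d.
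\end{equation}
By Cauchy's estimate, $|\partial_\tau^2\Delta|\lesssim|\zeta|/(\eps ad)$ on the disc of half this radius.

The time-$s$ section of $\D$ contains a segment of length $\eps d/4$ starting at $\tau$. Indeed, we can move to the right unless $\Re\tau>\tau^+(s)-\eps B$. In that case $a\gtrsim\eps^{-1}$, and we can move up if $b\leq B/2$ and down if $b>B/2$.

Apply Taylor's formula along this segment with step $\eps h$, where $h$ is a small constant times $d|\zeta|^{-1/20}$. Using \eqref{boot} at both ends and $ab\geq1$, we get
\begin{equation}\label{fine}
|\partial_\tau\Delta(s,\tau)|\lesssim\frac{1}{ha|\zeta|^{1/10}}+\frac{h|\zeta|}{ad}\lesssim\frac{|\zeta|^{19/20}}a.
\end{equation}

\medskip\noindent\textbf{Step 3: integration along a characteristic.}
We have $JH_s'(U)=\partial_\tau\Delta+\partial_\tau V$ and $\partial_sJ=2\partial_\tau V$. With these identities, the terms of \eqref{eqDelta} that are linear in $\Delta$ cancel after multiplication by $J/U$:
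\begin{equation}\label{eqD}
d\Big(\frac{J\Delta}U\Big)=\Big(-\frac{2\Delta\,\partial_\tau\Delta}U+\frac{J\Delta^2}{U^2}+\frac{JR_s(U)}U\Big)ds+\frac JU\,dM_s(U).
\end{equation}
Fix $(s,\tau)\in\D$. We integrate \eqref{eqD} from $0$ to $s$, parametrize time as $s-\eps p$, and divide by $\eps^2$.

By \eqref{boot} and \eqref{fine}, the first two terms contribute
\[
\lesssim\int_0^\infty\frac{|\zeta+p|^{17/20}}{(a+p)^2}\,dp\lesssim\frac{|\zeta|^{17/20}}a.
\]
Here we used $|\zeta+p|\leq|\zeta|(a+p)/a$.

Let $\rho=\eps^2(a+p)(b+p)\lesssim1$. By \eqref{boot} and \eqref{distance}, at time $s-\eps p$ the point $U$ is at distance $\gtrsim\rho$ from the support of the measure. The last term of \eqref{bracket} is nonpositive when $u'=\bar u$. So \eqref{standing} and \eqref{Pi} give, at that time,
\[
|R(U)|\lesssim\frac{\eps^3\Pi}{\rho}\lesssim\frac1{(a+p)^2(b+p)},\qquad
\frac d{ds}\langle M(U),\overline{M(U)}\rangle\lesssim\frac{\eps^6\Pi}{\rho^2}\lesssim\frac{\eps}{(a+p)^3(b+p)^2}.
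\]
By the first bound and \eqref{Dfacts}, the third term of \eqref{eqD} contributes
\[
\lesssim\int_0^\infty\frac{|\zeta+p|\,dp}{(a+p)^2(b+p)}\lesssim\frac{\log(2+a/b)}a\lesssim\frac{|\zeta|^{17/20}}a .
\]
Let $\mathcal M(s,\tau)=\eps^{-2}\int_0^{\min(s,\sigma)}(J/U)\,dM(U)$. Since $|J/U|\asymp\eps|\zeta|$, we have shown that
\begin{equation}\label{DeltaBound}
|\Delta(s,\tau)|\lesssim\frac{\eps}{|\zeta|}\Big(\frac{|\zeta|^{17/20}}a+|\mathcal M(s,\tau)|\Big).
\end{equation}

For any $(s,\tau)\in\D$, whether or not $s\leq\sigma$, the bracket of $\mathcal M(\cdot,\tau)$ at time $s$ is
\[
\lesssim\int_0^\infty\frac{|\zeta+p|^2\,dp}{(a+p)^3(b+p)^2}\lesssim\frac1{ab}+\frac1{a^2}\lesssim\frac{|\zeta|^{8/5}}{a^2}.
\]
The exponential inequality for continuous martingales therefore gives
\begin{equation}\label{exp}
\P\Big(\sup_{s'\leq s}|\mathcal M(s',\tau)|>\frac{|\zeta|^{17/20}}a\Big)\leq4\exp\big(-|\zeta|^{1/10}/C\big).
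\end{equation}

\medskip\noindent\textbf{Step 4: a union bound.}
Let $\D_n$ be the set of all points of $\D$ with $2^n\leq|\zeta|\leq2^{n+1}$. It is empty unless $2^n\geq L/4$. By \eqref{Dfacts}, on $\D_n$ the three coordinates $(s_*-s)/\eps,\ a,\ b$ are $O(2^n)$, and $a,b\geq2^{-n-1}$.

Cover $\D_n$ by $O(2^{18n})$ closed cubes of side $2^{-5n}$ in these coordinates. In each nonempty intersection of a cube with $\D_n$ choose a point $(s',\tau')$ with the largest $s'$. The probability that the event in \eqref{exp} occurs for some chosen point is at most
\[
\sum_{2^n\geq L/4}C\,2^{18n}\exp(-2^{n/10}/C)\leq C'\exp(-L^{1/10}/C').
\]

Suppose that it occurs for none. Let $(s,\tau)\in\D_n$ with $s\leq\sigma$, and let $(s',\tau')$ be the chosen point of its cube. Then $s\leq s'$, so $(s,\tau')\in\D$. The values of $a,b,|\zeta|$ at the three points are comparable. Hence \eqref{DeltaBound} gives $|\Delta(s,\tau')|\lesssim\eps a^{-1}|\zeta|^{-3/20}$.

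Since $|\tau-\tau'|\lesssim\eps2^{-5n}$, estimate \eqref{crude} transfers this bound to $\Delta(s,\tau)$. It is smaller than the threshold in (ii) by a factor $O(|\zeta|^{-1/20})=O(L^{-1/20})$. So for large $L_0$, (ii) does not hold at time $\sigma$. \qed

\section{Convergence to the Airy line ensembles}\label{conv-sect}

Here we prove Theorem \ref{edge-theo}. With $s=1+\eps T/2$, define
\[
Y^N_T(w)=-\frac{H_s(E(s)+c\eps^2w)-V(s,s)}{c\,\eps}.
\]
This is a Nevanlinna function. By \eqref{constants}, its measure is the image of $\frac{N}{\theta E(1)}\mu_s$ under $x\mapsto(x-E(s))/(c\eps^2)$. On any bounded interval this measure consists of the rescaled particles $x_i(s)$, each with mass $x_i(s)/E(1)=1+o(1)$.

For bounded $T$ and $\zeta$, Taylor's formula gives
\[
U(s,\tau)=E(s)+c\eps^2(\zeta^2+o(1)),\qquad V(s,\tau)=V(s,s)-c\eps(\zeta+o(1)).
\]
Thus, with deterministic error terms,
\begin{equation}\label{YDelta}
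Y_T^N(\zeta^2+o(1))=\zeta-\frac{\Delta(s,\tau)}{c\,\eps}+o(1).
\end{equation}

\subsection{Tightness and the limiting equation}

Fix $T_1\geq1$ and $L\geq\max(L_0,T_1)$. Apply Proposition \ref{rigidity} with $s_*=1+\eps T_1/2$ and $B=2L$. The point $\zeta=2L(1+\ii)$ is in $\D$ for all $|T|\leq T_1$. So \eqref{YDelta} bounds $Y^N_T$ by $O(L)$ at a point $8L^2\ii+o(1)$.

A Nevanlinna function satisfies $|Y(\ii)|\lesssim y|Y(\ii y)|$ for $y\geq1$. Also, by continuity, the particles $x_k$ and $x_{k+1}$ stay on opposite sides of $I_s$. Hence, for large $N$, with probability at least $1-C\exp(-L^{1/10}/C)$ we have
\begin{equation}\label{apriori}
|Y_T^N(\ii)|\leq CL^3,\qquad \lambda_1(T)\leq CL^2,\qquad \lambda_0(T)\geq\eps^{-2}/C\qquad\text{for all }|T|\leq T_1.
\end{equation}
The last condition is void if $k=0$.

Next we rescale \eqref{eqH}. We have
\[
H=V(s,s)-c\eps Y^N,\qquad H'=-\frac{(Y^N)'}{\eps},\qquad H''=-\frac{(Y^N)''}{c\eps^3}.
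\]
Since $J(s,s)=0$, equations \eqref{ode} give
\[
E'(s)=2V(s,s)+Z+Z',\qquad \frac d{ds}V(s,s)=\frac{(V(s,s)+Z)(V(s,s)+Z')}{E(s)}-c+O(\eps).
\]
Substituting, and using $c^2\eps^3=\theta E(1)/N$, we obtain
\[
dY^N_T=\Big(Y_T^N(Y_T^N)'-\frac12+\frac{1-\theta}{2\theta}(Y_T^N)''+O\Big(\eps+\frac N{r(1)}\Big)\Big)dT+dM^N_T .
\]
In the same way \eqref{bracket} becomes
\[
\frac d{dT}\langle M^N(w),M^N(w')\rangle_T=\frac1\theta\,\partial_w\partial_{w'}\frac{Y^N_T(w)-Y^N_T(w')}{w-w'}+O\Big(\eps+\frac N{r(1)}\Big).
\]
The errors are uniform for $w,w'$ in compact subsets of $\C\setminus\R$, as long as $|Y_T^N(\ii)|$ stays bounded. They tend to $0$ by regularity.

Stop the process when $|Y^N_T(\ii)|$ exceeds a large constant. Up to this time the drifts and the rates of the brackets are bounded. Together with \eqref{apriori} this shows that $Y^N$ is tight, locally uniformly in $(T,w)$.

By the standard stability of continuous local martingales and their brackets under weak convergence \cite[Chapters VI, IX]{JS03}, every subsequential limit $Y$ satisfies (B) with local martingales. The tail bound \eqref{apriori} gives the moment condition in (C). By vague convergence of the measures, every $Y_T$ is particle-generated.

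\subsection{Identification of the limit}

Fix $T$ and apply Proposition \ref{rigidity} with $s_*=1+\eps T/2$. In \eqref{YDelta} let first $N\to\infty$ and then $B\to\infty$. We find that, with probability at least $1-C\exp(-L^{1/10}/C)$, the function $Y_T$ has no poles in $(L^2,\infty)$ and
\begin{equation}\label{limitbound}
|Y_T(\zeta^2)-\zeta|\leq\frac{C}{a|\zeta|^{1/10}}\qquad\text{whenever}\quad a,b>0,\quad a+b\geq L,\quad ab\geq(1+a)^{2/5}.
\end{equation}
The constant $C$ does not depend on $T$.

Let $w=\zeta^2$ lie in the domain of \eqref{airylike}. This means that
\[
2ab\geq C_*\sqrt{\max(a^2-b^2,0)+1}.
\]
Take $C_*\geq\max(L^2,10,2C)$. Then $a+b\geq\sqrt{2C_*}\geq L$. If $a\geq2b$, then $2ab\geq C_*\sqrt{3a^2/4+1}$. If $a<2b$, then $2ab\geq\max(C_*,a^2)$. In both cases $ab\geq(1+a)^{2/5}$, so \eqref{limitbound} applies. Finally,
\[
\frac{C}{a|\zeta|^{1/10}}\leq\frac{2C\,b^{9/10}}{2ab}\leq\frac{C_*(\Im\sqrt w)^{9/10}}{\Im w}.
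\]
So $Y_T$ is $(\frac1{10},C_*)$-Airy-like with a random $C_*$ that is tight uniformly in $T$. This proves (A) and (C). By Theorem \ref{HZ}, the poles of $Y$ form the ensemble $\A^{2\theta}$.

It remains to pass from the transforms to the particles. By Skorokhod's theorem and \eqref{apriori}, we may assume that almost surely $Y^N\to Y$, that $\sup_{|T|\leq T_1}\lambda_1(T)$ stays bounded above, and that $\inf_{|T|\leq T_1}\lambda_0(T)\to\infty$.

Let $T_N\to T$ in $[-T_1,T_1]$. Then $Y^N_{T_N}\to Y_T$. So the configurations $\{\lambda_i(T_N)\}_{i\geq1}$ converge vaguely to the infinite configuration $\{\A_i^{2\theta}(T)\}_{i\geq1}$, and no point escapes to $+\infty$. Hence $\lambda_i(T_N)\to\A^{2\theta}_i(T)$ for each $i$. This is the required uniform convergence.

\subsection{The two edges are independent}

Suppose that the dual process also has a regular edge, and let $\tilde Y^N$ be its rescaled transform. It is built from the same function $H_s(u)$, at points $u$ near a negative number. The ratio of the two time scales converges to a positive constant. The pair $(Y^N,\tilde Y^N)$ is tight, and in any limit both martingale parts are martingales in the joint filtration.

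To compute the cross bracket, take $u$ and $u'$ in the microscopic windows of the two edges. Every real $x$ is at distance $\gtrsim1$ from one of them. While $Y^N(\ii)$ and $\tilde Y^N(\ii)$ are bounded, the integrals $\int|u-x|^{-2}\mu_s(dx)$ and $\int|u'-x|^{-2}\mu_s(dx)$ are $O(\eps^{-1})$. So the right-hand side of \eqref{bracket} is $O(N^{-2}\eps^{-1}+r(1)^{-1}\eps^{-2})$.

The rescaling multiplies this by $O(\eps^{-1})$. The result is $O(\eps^4+N/r(1))$, which tends to $0$. Lemma \ref{indep-lem} now shows that the limits are independent. This completes the proof of Theorem \ref{edge-theo}. \qed

\section{Small times and large parameters}\label{appl-sect}

\subsection{Entrance from the dust}

Fix a starting point $(\alpha;\beta)$ with $\gamma>0$. Call a sequence $t\to0$ \emph{non-resonant} if all the numbers $\alpha_i/\sqrt{3\theta\gamma t}$ and $\beta_j/\sqrt{3\gamma t/\theta}$ stay a fixed distance away from $1$. If only finitely many coordinates are nonzero, every sequence is eventually non-resonant.

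\begin{theo}\label{dust-theo}
Fix $z,z',\theta$, and assume that $\alpha_i+\beta_i=O(i^{-p})$ for some $p>3$. Let $t\to0$ along a non-resonant sequence, and put
\[
k=\#\{i:\alpha_i>\sqrt{3\theta\gamma t}\},\qquad \eps=\Big(\frac{256\,\theta t}{3\gamma}\Big)^{1/6},\qquad t_T=t\Big(1+\frac{\eps T}2\Big).
\]
Then
\[
\frac{\alpha_{k+i}(t_T)-\frac{16}{3\sqrt3}\sqrt{\theta\gamma t_T}}{\eps^2\sqrt{\theta\gamma t/3}}\ \Longrightarrow\ \A_i^{2\theta}(T).
\]
The statement obtained by replacing $\alpha$ with $\beta$ and $\theta$ with $1/\theta$ holds jointly with this one, and the two limits are independent.
\end{theo}

\begin{proof}
Choose $r_0$ and $N$ as in \eqref{dustchoice}. Then $r_0\asymp N^2$ and $Z,Z'=O(N^{-1})$. By non-resonance, a fixed disc around $v_*=\sqrt3$ does not meet the support of $\mu_0$. On a smaller disc,
\[
H_0(v)=\frac1v+O\Big(\frac1N\sum_i\min\big(1,N(\alpha_i+\beta_i)\big)\Big)=\frac1v+O(N^{1/p-1}).
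\]
So the limiting characteristics are \eqref{dustchar}. For them $U_s(v_*)>0$ and
\[
U_s'(v_*)=\Big(1+\frac s3\Big)(1-s),\qquad U_1''(v_*)=\frac8{3\sqrt3},\qquad V_1'(v_*)=-\frac23 .
\]
Thus the edge is regular. The same argument applies to the dual process, for which \eqref{dustchoice} gives the parameter $N/\theta$.

From \eqref{constants} we get
\[
c\to\frac1{\sqrt3},\qquad E(s)=\frac{16\sqrt s}{3\sqrt3}+O(N^{1/p-1}).
\]
The last error is $o(N^{-2/3})$ because $p>3$. The sixth power of the scale in \eqref{constants} is asymptotic to $256\,\theta^2/(3N^2)\sim256\,\theta t/(3\gamma)$.

Now apply Theorem \ref{edge-theo} and return to the original variables by \eqref{dustscale}. The relative errors there are $O(N^{-2})$. They do not affect the limit, since the convergence is uniform and the limiting lines are continuous.
\end{proof}

\begin{rem}
Without any decay assumption we still have $H_0\to1/v$, by dominated convergence. So the theorem holds for every starting point with $\gamma>0$, along non-resonant sequences, if the explicit centering is replaced by the one given by $E(s)$ in \eqref{constants}. We make no claim about the edge at resonant times.
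\end{rem}

\subsection{Large values of $z$}

\begin{theo}\label{large-theo}
Fix $\theta$. Let $(z,z')$ be admissible pairs with
\[
N=\sqrt{zz'}\to\infty,\qquad \kappa=\frac{z+z'}{2N}\to\kappa_\infty\in(-1,1].
\]
Let the initial distributions be arbitrary, and let the times $t_N$ satisfy $N^2t_N/\theta-\log N\to+\infty$. Put $\eps=(2\theta(1+\kappa)/N)^{1/3}$. Then
\[
\eps^{-2}\Big(\frac N\theta\,\alpha_i\Big(t_N+\frac{\theta\eps T}{2N^2}\Big)-2(1+\kappa)\Big)\ \Longrightarrow\ \A_i^{2\theta}(T).
\]
If $\kappa_\infty<1$, put $\tilde\eps=(2(1-\kappa)/N)^{1/3}$. Then, jointly with the above,
\[
\tilde\eps^{-2}\Big(N\beta_j\Big(t_N+\frac{\theta\tilde\eps T}{2N^2}\Big)-2(1-\kappa)\Big)\ \Longrightarrow\ \A_j^{2/\theta}(T),
\]
and the two limits are independent. In particular, these statements hold for the stationary process, and at $T=0$ for the boundary $z$-measure.
\end{theo}

\begin{proof}
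Take $r_0=N/(2+2\theta)$. Since $\vartheta=N^2/\theta$, we have $\ttt(1)=\theta N^{-2}(\log N+O(1))$, which is less than $t_N$ for large $N$. By the Markov property at time $t_N-\ttt(1)$, it is enough to prove the theorem with $t_N=\ttt(1)$ for an arbitrary sequence of deterministic starting points.

The measure $\mu_0$ is supported on $[-\frac12,\frac12]$ and has mass $O(N^{-1})$. So near $v_*=1$
\[
U_s(v)=v+2\kappa s+\frac{s^2}v+O(N^{-1}),\qquad V_s(v)=\frac sv+O(N^{-1}).
\]
In the limit,
\[
U_s(1)=1+2\kappa_\infty s+s^2>0,\qquad U_s'(1)=1-s^2,\qquad U_1''(1)=2,\qquad V_1'(1)=-1.
\]
Also $r(1)\asymp N^2$. Hence the edge is regular, with
\[
k=0,\qquad c\to1,\qquad E(s)=2(1+\kappa)s+O(N^{-1}).
\]
The dual process has parameters $1/\theta$, $N/\theta$ and $-\kappa$. Its edge is regular when $\kappa_\infty<1$.

For $s=1+O(\eps)$ we have
\[
\frac N\theta\,\alpha_i(\ttt(s))=\frac{x_i(s)}s\,(1+O(N^{-1})),\qquad \ttt(s)-\ttt(1)=\frac{\theta(s-1)}{N^2}\,(1+O(\eps)).
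\]
The claims now follow from Theorem \ref{edge-theo}.
\end{proof}

\begin{rem}
In this regime Proposition \ref{lln} shows that the Thoma measure, dilated by $N/\theta$, converges to the semicircle law on $[2\kappa_\infty-2,\,2\kappa_\infty+2]$.

The term $\log N$ in the condition on $t_N$ cannot be reduced. Start from $\alpha_1=1$ and take $r_0=2N$, so that again $\ttt(1)=\theta N^{-2}(\log N+O(1))$. The edge is regular with $k=1$. By \eqref{apriori}, at time $\ttt(1)$ the coordinate $\alpha_1$ is still far to the right of the edge, and the top line of the Airy ensemble is $\alpha_2$.
\end{rem}

\end{document}
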